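\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title[Isolated singularities beyond the Liouville exponent]
{Isolated singularities beyond the Liouville exponent in competitive elliptic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Gidas--Spruck theory of isolated singularities to competitive Schr\"odinger systems in a range where the Liouville theorem is false. For strictly copositive coupling and \(n\ge5\), the Liouville theorem fails above \(p=(n-1)/(n-3)\), and the blow-up method for singularity estimates fails with it. We prove that nonnegative solutions in a punctured ball nevertheless obey a universal bound for \(\limsup_{x\to0}|x|^{2/(p-1)}|U(x)|\) whenever \(p\) is Sobolev subcritical and smaller than \(p_{**}(n)=(n-2)/(n-4)\). This is the full subcritical range in dimensions five and six. For \(n\ge7\) the exponent \(p_{**}(n)\) is sharp for the universal bound. In the same range we obtain an optimal Liouville theorem: entire solutions with sublinear energy growth vanish. Both results follow from a quantitative positivity property of the stress--energy tensor. Finally, for every \(n\ge2\) and every subcritical \(p\), we construct a sign-changing solution of the scalar Lane--Emden equation that violates the Gidas--Spruck estimate at an isolated singularity.
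\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns nonnegative solutions, in a punctured ball or in \(\R^n\), of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1},\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1},
\end{cases}
\end{equation}
where \(q>0\), \(\mu_1,\mu_2>0\) and \(-\sqrt{\mu_1\mu_2}<\beta<0\). The system describes concentrating standing waves of two self-focusing components that repel each other \cite{DWW,QS12}. We write
\[
p=2q+1,\quad \alpha=\frac2{p-1},\quad p_*(n)=\frac{n-1}{n-3},\quad
p_{**}(n)=\frac{n-2}{n-4},\quad p_S(n)=\frac{n+2}{n-2}.
\]
Our positive results hold, with any number of components, for
\begin{equation}\label{eq:general}
-\Delta U=\nabla F(U),\qquad U=(u_1,\dots,u_m),\quad u_i\ge0.
\end{equation}
Here \(F\in C^1([0,\infty)^m)\) is homogeneous of degree \(p+1\), has locally H\"older continuous gradient, and satisfies, for some \(\xi\in(0,\infty)^m\),
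\begin{equation}\label{eq:F}
F(U)>0\quad\text{and}\quad \xi\cdot\nabla F(U)>0\qquad\text{for }U\ne0.
\end{equation}
This is the homogeneous case of the class studied in \cite{QS25}. It contains \eqref{eq:system}. Indeed, if \(\xi_i=\mu_i^{-1/(p+1)}\), \(s=u/\xi_1\), \(t=v/\xi_2\) and \(\varkappa=-\beta/\sqrt{\mu_1\mu_2}\in(0,1)\), then
\[
\xi\cdot\nabla F=(1-\varkappa)(s^p+t^p)+\varkappa(s^q-t^q)(s^{q+1}-t^{q+1}).
\]
All solutions are of class \(C^2\).

For the scalar equation \(-\Delta u=u^p\), Gidas and Spruck \cite{GS} proved two theorems. If \(1<p<p_S(n)\), there is no positive entire solution. If \(n/(n-2)<p<p_S(n)\), an isolated singularity is either removable or of exact order \(|x|^{-\alpha}\). The main step in the second theorem is the estimate
\begin{equation}\label{eq:GS}
|u(x)|\le C|x|^{-\alpha}\qquad\text{near }x=0,
\end{equation}
which is also the starting point of the asymptotic analysis in \cite{BVV}. Other proofs use moving planes or spheres \cite{CGS}, and these extend to cooperative systems; see, for example, \cite{CYY,GKS}.

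For competing components, the available route to \eqref{eq:GS} is the doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, which deduces it from a Liouville theorem. After earlier work in \cite{DWW,TTVW}, Quittner and Souplet \cite{QS12} proved the Liouville theorem for \eqref{eq:system} for all subcritical \(p\) when \(n\le4\), and for \(p<p_*(n)\) when \(n\ge5\). Bian and Yang \cite{BY} recently showed that this route ends at \(p_*(n)\). For \(p_*(n)<p<p_S(n)\), \(\mu_1=\mu_2=\mu\) and \(\beta\) close to \(-\mu\), they constructed bounded entire solutions, periodic in one variable. Rescalings of these solutions violate every universal interior estimate.

Our first result shows that the singularity theorem survives the failure of the Liouville theorem.

\begin{theorem}[Isolated singularities]\label{thm:sing}
Let \(n\ge5\), let \(F\) be as above, and suppose that
\[
\frac n{n-2}<p<\min\{p_S(n),p_{**}(n)\}.
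\]
There are constants \(0<c<C\), depending only on \(n,p,F\), such that every nonnegative solution of \eqref{eq:general} in \(B_1\setminus\{0\}\) either extends to a solution in \(B_1\) or satisfies
\begin{equation}\label{eq:two-sided}
c\le\liminf_{x\to0}|x|^\alpha|U(x)|\le\limsup_{x\to0}|x|^\alpha|U(x)|\le C.
\end{equation}
In the second case, for every sequence \(r_j\to0\), a subsequence of \(r_j^\alpha U(r_jx)\) converges in \(C^1_{\rm loc}(\R^n\setminus\{0\})\) to a solution that is homogeneous of degree \(-\alpha\).
\end{theorem}

Since \(p_{**}(n)\ge p_S(n)\) for \(n=5,6\), the theorem reaches the Sobolev exponent in these dimensions. In higher dimensions \(p_{**}(n)\) is a true threshold.

\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
Let \(n\ge7\), \(p_{**}(n)<p<p_S(n)\) and \(\mu_1=\mu_2=\mu\). There is \(\eta=\eta(n,p)\in(0,1)\) such that, for every \(\beta\in(-\mu,-\mu+\mu\eta)\) and every integer \(k\ge1\), system \eqref{eq:system} has a nonnegative solution \(|x|^{-\alpha}\phi_k(x/|x|)\) in \(\R^n\setminus\{0\}\) with \(\max|\phi_k|\ge ck^\alpha\), where \(c=c(n,p,\mu)>0\). Thus the upper bound in \eqref{eq:two-sided} fails for every constant \(C\).
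\end{theorem}

Consequently, the universal upper bound holds for all subcritical exponents and all admissible coefficients exactly when \(n\le6\). The method also gives the Liouville theorem that remains true above \(p_*(n)\).

\begin{theorem}[Liouville theorem for sublinear energy growth]\label{thm:liouville}
Let \(n\ge5\), \(1<p<\min\{p_S(n),p_{**}(n)\}\), and let \(F\) be as above. If a nonnegative solution of \eqref{eq:general} in \(\R^n\) satisfies
\[
\liminf_{R\to\infty}\frac1R\int_{B_R}|U|^{p+1}=0,
\]
then \(U\equiv0\).
\end{theorem}

The solutions of \cite{BY} have exactly linear growth, so the hypothesis is optimal. For bounded solutions and \(p<p_*(n)\) it holds automatically, by the standard bound \(\int_{B_R}|U|^p\le CR^{n-2-\alpha}\).

We now describe the idea behind Theorems~\ref{thm:sing} and~\ref{thm:liouville}. The stress--energy tensor \(T\) of a solution is divergence free, and subcriticality makes its trace positive on average. A violation of \eqref{eq:GS} would make its radial component very negative, so \(T\) would have eigenvalues of both signs. When \(p<p_{**}(n)\), however, most of the energy lies on a set of small two-dimensional content. We prove that such a set forces \(T\) to be almost positive semidefinite, with a relative error smaller than every negative power of the logarithm of the energy. This rate is strong enough to exclude any growth of the monotone energy in Emden--Fowler variables.

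The qualitative principle that concentrated divergence-free fields have low rank goes back to Alberti \cite{Al} and De Philippis and Rindler \cite{DPR}. See also the proof of Bouchitt\'e's vanishing mass conjecture by Gennaioli and Rindler \cite{GR}, and the related estimates in \cite{FT}. We do not use these results. Our estimate comes from an iteration that deforms a positive definite test matrix into a nearly scalar one. Each step uses a planar construction of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

Theorem~\ref{thm:sing} requires neither cooperativity nor a Liouville theorem, and one may ask whether it requires a sign condition. For radial solutions it does not. To our knowledge, the validity of \eqref{eq:GS} for general sign-changing solutions was unknown even for the scalar subcritical equation. Our last result answers this question negatively in all cases.

\begin{theorem}[Failure without a sign condition]\label{thm:wild}
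Let \(n\ge2\) and \(1<p<p_S(n)\), where \(p_S(2)=\infty\). There is \(u\in C^2(\overline B_1\setminus\{0\})\) such that
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B_1\setminus\{0\},\qquad u=0\ \text{ on }\partial B_1,
\qquad \lim_{r\to0}\,r^\alpha\!\!\sup_{r<|x|<2r}\!\!|u(x)|=\infty.
\]
\end{theorem}

This solution passes through infinitely many energy levels of homogeneous solutions as \(r\to0\). We obtain it from the Borsuk--Ulam theorem, by imposing point constraints at widely separated scales. The device is borrowed from cup-length estimates in Floer theory \cite{Ho}.

Section~2 establishes the estimate for the stress--energy tensor, and Section~3 derives Theorems~\ref{thm:sing} and~\ref{thm:liouville} from it. Sections~4 and~5 prove Theorems~\ref{thm:sharp} and~\ref{thm:wild}.

\section{An almost positive stress tensor}
Set
\[
a=2\alpha+2-n=\alpha(p+1)-n,\qquad b=\alpha(n-2-\alpha),\qquad \nu=\frac12-\frac1{p+1}.
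\]
Then \(p<p_S(n)\) means \(a>0\), and \(p<p_{**}(n)\) means \(a+2>\alpha\). In this section both conditions hold, and constants depend only on \(n,p,F\). We write \(tB\) for the ball concentric with \(B\) and \(t\) times larger, and \(M:N=\tr(M^{\mathsf T}N)\).

\subsection*{Preliminary estimates}
Suppose that \(|\Delta U|\le C|U|^p\) in \(B_1\) and \(\|U\|_{L^{p+1}(B_1)}\le A\). Since \((p+1)/(p-1)>n/2\), linear elliptic estimates give
\[
\|U\|_{C^{1,1/2}(B_{1/2})}\le C(A)\|U\|_{L^{p+1}(B_1)}.
\]
We call this fact \emph{subcritical regularity}. We use the same name for its standard versions on manifolds and up to a boundary with smooth Dirichlet data. Put \(e_U=|\nabla U|^2+|U|^{p+1}\). By scaling, solutions in \(B(z,\lambda)\) satisfy
\begin{equation}\label{eq:peak}
|U(z)|\ge\lambda^{-\alpha}\quad\Longrightarrow\quad\int_{B(z,\lambda)}e_U\ge c_1\lambda^{-a}.
\end{equation}

Let \(U\) be a nonnegative solution in \(B_4\). By \eqref{eq:F}, \(-\Delta(\xi\cdot U)\ge c(\xi\cdot U)^p\). Testing with the power \(2p/(p-1)\) of a cutoff gives \(\int_{B_3}|U|^p\le C\). Now test the \(i\)-th equation with \(\varphi\min\{u_i,M\}\), where \(\varphi\) is a cutoff in \(B_3\). This yields
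\(\int_{\{u_i<M\}}\varphi|\nabla u_i|^2\le CM\int_{B_3}(|U|^p+|U|)\). Hence
\begin{equation}\label{eq:low}
\int_{B_2\cap\{|U|<M\}}e_U\le CM\qquad(M>0).
\end{equation}

The stress--energy tensor
\[
T=\sum_i\nabla u_i\otimes\nabla u_i-\Bigl(\frac12|\nabla U|^2-F(U)\Bigr)I
\]
is symmetric and satisfies \(|T|\le Ce_U\) and \(\dv T=0\). Thus
\begin{equation}\label{eq:div}
\int T:\nabla X=0
\end{equation}
for all compactly supported Lipschitz vector fields \(X\). Fix \(\sigma\) with \((n-2)/2<\sigma<n/(p+1)\). Euler's identity for \(F\) gives
\begin{equation}\label{eq:trace}
\tilde e:=\tr T+\frac\sigma2\Delta|U|^2
=\Bigl(\sigma-\frac{n-2}2\Bigr)|\nabla U|^2+\bigl(n-\sigma(p+1)\bigr)F(U),
\end{equation}
so \(ce_U\le\tilde e\le Ce_U\). For a ball \(B\) of radius \(r\), H\"older's inequality gives
\begin{equation}\label{eq:lower-order}
\frac1r\int_B|U||\nabla U|\le C(r^aA)^{-\nu}A\qquad\text{whenever }A\ge\int_Be_U.
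\end{equation}

The main estimate involves the function \(\omega(s)=\exp(-(\log s)^{1/3})\).

\begin{proposition}\label{prop:stress}
Let \(U\) be a nonnegative solution in \(B(x_0,4R)\), and let \(A\ge\int_{B(x_0,2R)}e_U\) satisfy \(R^aA\ge3\). Let \(P\) be a field of symmetric positive semidefinite matrices, supported in \(\overline B(x_0,R)\), with Lipschitz constant at most \(1/R\). Then
\[
\int T:P\ge-CA\,\omega(R^aA).
\]
\end{proposition}

\subsection*{Vector fields adapted to a thin set}
The following construction is due to Alberti, Cs\"ornyei and Preiss \cite{ACP}. We include the proof.

\begin{lemma}\label{lem:plane}
If \(G\subset\R^2\) is a finite union of discs, there is a Lipschitz map \(V:\R^2\to\R^2\) with \(|V|\le2|G|^{1/2}\), \(|\nabla V|\le2\), and \(\dv V\ge1\) almost everywhere in \(G\).
\end{lemma}
\begin{proof}
Cover \(G\) by \(N\) squares of a grid of small side \(h\), with \(Nh^2\le2|G|\). Order their centers by \(z\preceq z'\) if \(|z'_2-z_2|\le z_1'-z_1\). Remove chains with more than \(\sqrt N\) elements as long as possible; there are at most \(\sqrt N\) of them. Group the remaining centers by the length of the longest chain ending at them. This gives at most \(\sqrt N\) antichains. Each chain lies on a \(1\)-Lipschitz graph \(y_2=f_j(y_1)\), and each antichain on a \(1\)-Lipschitz graph over the other axis.

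The squares belonging to chains lie in the stripes \(|y_2-f_j(y_1)|\le h\). Rearrange the functions pointwise so that \(f_1\le f_2\le\cdots\). Put \(\tilde f_1=f_1\) and \(\tilde f_j=\max\{f_j,\tilde f_{j-1}+2h\}\). These functions are \(1\)-Lipschitz, and their stripes have disjoint interiors. By induction on \(j\), the first \(j\) new stripes cover \(f_j-h\le y_2\le\tilde f_j+h\), so the new stripes cover the old ones. Define
\[
V_2(y)=\sum_j\max\bigl\{-h,\min\{h,\,y_2-\tilde f_j(y_1)\}\bigr\}.
\]
Then \(|V_2|\le h\sqrt N\), \(|\nabla V_2|\le\sqrt2\), and \(\partial_2V_2\) is the indicator function of the union of the stripes. Define \(V_1\) in the same way from the antichains.
\end{proof}

For a positive definite matrix \(Q\), let
\[
\cD(Q)=\log\frac{\tr Q}n-\frac1n\log\det Q\ge0.
\]
This quantity is invariant under multiplication of \(Q\) by positive numbers, and it vanishes only on multiples of \(I\). By \eqref{eq:trace}, we can fix \(D_0>0\) so small that
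\begin{equation}\label{eq:round}
\cD(Q)\le D_0\quad\Longrightarrow\quad T:Q\ge-\frac{\sigma\tr Q}{2n}\Delta|U|^2.
\end{equation}

\begin{lemma}\label{lem:descent}
There is \(d_0>0\) with the following property. Let \(Q\) be positive definite, with \(|Q|=1\) and \(\cD(Q)\ge D_0\). Let \(G\subset\R^n\) be a finite union of balls with radii \(\rho_i\). Then there are a Lipschitz field \(X\) on \(\R^n\) and a compact convex set \(\mathcal C\) of positive definite matrices such that
\[
|X|\le C\Bigl(\sum\rho_i^2\Bigr)^{1/2},\qquad|\nabla X|\le C,\qquad
Q+\sym\nabla X\in\mathcal C\quad\text{a.e.\ in }G,
\]
and every \(Q'\in\mathcal C\) satisfies \(|Q'|\le C\) and \(\cD(Q')\le\cD(Q)-d_0\).
\end{lemma}
\begin{proof}
The matrix \(N=Q/\tr Q-I/n\) is trace free, and \(|N|\ge c\) because \(\cD(Q)\ge D_0\). Choose orthonormal coordinates in which it is diagonal, with first two entries \(N_1\ge c\) and \(N_2\le-c\). The projection of \(Q^{1/2}G\) on the first two coordinates is covered by discs of radii \(\rho_i\). Let \(V\) be given by Lemma~\ref{lem:plane} for these discs, and put
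\[
W(y)=\bigl(-V_1(y_1,y_2)/N_1,\,-V_2(y_1,y_2)/N_2,\,0,\dots,0\bigr).
\]
Then \(|\nabla W|\le C_0\), and \(N:\nabla W=-\dv V\le-1\) a.e.\ in \(Q^{1/2}G\). For small \(s>0\), take \(X(x)=sQ^{1/2}W(Q^{1/2}x)\) and
\[
\mathcal C=\{Q^{1/2}(I+sH)Q^{1/2}:\ H=H^{\mathsf T},\ |H|\le C_0,\ N:H\le-1\}.
\]
For \(Q'\in\mathcal C\),
\[
\cD(Q')-\cD(Q)=\log\Bigl(1+s\frac{Q:H}{\tr Q}\Bigr)-\frac1n\log\det(I+sH)\le sN:H+Cs^2\le-\frac s2,
\]
once \(s\) is fixed small enough. Take \(d_0=s/2\).
\end{proof}

\subsection*{The iteration}
\begin{proof}[Proof of Proposition~\ref{prop:stress}]
By scaling, assume \(x_0=0\) and \(R=1\). The assertion is trivial for bounded \(A\), so let \(A\) be large. Fix \(\vartheta\) with \(1/(a+2)<\vartheta<1/\alpha\). This is the only use of \(p<p_{**}(n)\). Put
\[
\lambda=A^{-\vartheta},\qquad\ell=\log A,\qquad\tau=\exp(-\ell^{1/3}),\qquad\delta=\exp(-\ell^{1/2}).
\]
Both \(\lambda^{-\alpha}/A\) and \(\lambda^{a+2}A\) are at most \(A^{-\kappa}\) for a fixed \(\kappa>0\). Define
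\begin{gather*}
Z=\{x\in B_2:|U(x)|\ge\lambda^{-\alpha}\},\qquad
\fm(G)=\delta\int_Ge_U+\int_{G\setminus Z}e_U,\\
\Theta(x,r)=\frac{\lambda^{a+2}}{r^2}\int_{B(x,r)}e_U.
\end{gather*}
By \eqref{eq:low} and \eqref{eq:peak},
\begin{equation}\label{eq:m}
\fm(B_2)\le C\delta A,\qquad
\Theta(z,r)\ge c_1(\lambda/r)^2\quad\text{if }z\in Z,\ r\ge\lambda,\ B(z,r)\subset B_2.
\end{equation}
Fix \(N\ge\max\{7,2/(a\nu)\}\). We prove the following statement by induction on \(k\ge0\). The required size of \(A\) does not depend on \(k\).

\smallskip
\noindent\emph{Claim.} Let \(B=B(x,r)\) satisfy \(r\ge\lambda\), \(2B\subset B_2\) and \(\Theta(x,2r)\le\delta^{N(k+1)}\). Let \(\eta\) be a Lipschitz function supported in \(\overline B\), with \(0\le\eta\le1\) and \(|\nabla\eta|\le1/r\). If \(Q\) is positive definite and \(\cD(Q)\le D_0+kd_0\), then
\begin{equation}\label{eq:claim}
\int\eta\,T:Q\ge-\ell^{2k+2}|Q|\,\fm(2B).
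\end{equation}

Normalize \(|Q|=1\). If \(\overline B\) misses \(Z\), the integral is at least \(-C\fm(B)\). So assume that \(\overline B\) meets \(Z\). Then \(\int_{2B}e_U\ge c_1\lambda^{-a}\), and hence \((\lambda/r)^2\le C\delta^N\). If \(\cD(Q)\le D_0\), then \eqref{eq:round} and \eqref{eq:lower-order} give
\[
\int\eta\,T:Q\ge-\frac Cr\int_B|U||\nabla U|\ge-C(\lambda/r)^{a\nu}\int_{2B}e_U\ge-C\fm(2B).
\]
This settles \(k=0\). From now on \(k\ge1\) and \(\cD(Q)>D_0\).

We first cover \(Z\cap\overline B\). Set \(\varepsilon=\delta^{N(k+1)-2}\le\delta^{12}\). For \(z\in Z\cap\overline B\), let \(r_z\) be the largest \(\rho\in[\lambda,r]\) with \(\Theta(z,\rho)\ge\varepsilon\); it exists by \eqref{eq:m}. The bound on \(\Theta(x,2r)\) gives \(r_z\le2\delta r\). Therefore \(\Theta(z,\rho)\le\varepsilon\) for \(r_z\le\rho\le r\), and \eqref{eq:m} gives \(\delta^2r_z\ge\lambda\). By compactness and Vitali's lemma, there are finitely many disjoint balls \(B^i=B(z_i,r_i)\), with \(r_i=r_{z_i}\), whose triples cover \(Z\cap\overline B\). They satisfy
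\begin{equation}\label{eq:cover}
\sum_ir_i^2\le\frac{\lambda^{a+2}}\varepsilon\int_{2B}e_U\le4\delta^2r^2,
\qquad 5B^i\subset2B,\qquad\Theta(z_i,5r_i)\le\varepsilon.
\end{equation}
A point lies in at most \(C\) of the balls \(5B^i\) with radii in a given dyadic range. It therefore lies in at most \(C\ell\) of them altogether.

Arrange that \(r_1\ge r_2\ge\cdots\). Take cutoffs \(\psi_i\) equal to one on \(3B^i\) and supported in \(4B^i\), with \(|\nabla\psi_i|\le C/r_i\). Put \(\eta_i=\psi_i\prod_{j<i}(1-\psi_j)\). Then \(\sum\eta_i\le1\), with equality on \(Z\cap\overline B\). Summing over dyadic ranges gives \(|\nabla\eta_i|\le C/r_i\).

Apply Lemma~\ref{lem:descent} to \(Q\) and the balls \(5B^i\). By \eqref{eq:cover}, \(|X|\le C\delta r\). Using \eqref{eq:div} with the field \(\eta X\), we obtain
\begin{equation}\label{eq:step}
\int\eta\,T:Q=\sum_i\int\eta\eta_i\,T:(Q+\nabla X)+O(\fm(B)).
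\end{equation}
Let \(X_i\) be the mollification of \(X\) at scale \(\delta r_i\), so that \(|X-X_i|\le C\delta r_i\). By \eqref{eq:div} with the field \(\eta\eta_i(X-X_i)\), replacing \(X\) by \(X_i\) in the \(i\)-th term costs \(O(\fm(4B^i))\). On \(4B^i\) the field \(Q_i=Q+\sym\nabla X_i\) takes values in the convex set \(\mathcal C\), and its Lipschitz constant is at most \(C/(\delta r_i)\).

Take a partition of unity \((\chi_{ij})_j\) on \(4B^i\), subordinate to balls \(B^{ij}=B(x_{ij},\delta^2r_i)\) with \(x_{ij}\in4B^i\). We require \(|\nabla\chi_{ij}|\le C/(\delta^2r_i)\), and that the balls \(2B^{ij}\) have bounded overlap for each \(i\). Freezing \(Q_i\) at the points \(x_{ij}\) costs \(O(\fm(4B^i))\) again. Thus \eqref{eq:step} becomes
\[
\int\eta\,T:Q=\sum_{i,j}\int\eta\eta_i\chi_{ij}\,T:Q_i(x_{ij})+O(\ell\,\fm(2B)).
\]
Each \(B^{ij}\) has radius at least \(\lambda\), and \(2B^{ij}\subset5B^i\). Moreover,
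\[
\Theta(x_{ij},2\delta^2r_i)\le7\delta^{-4}\varepsilon\le\delta^{Nk},\qquad
\cD(Q_i(x_{ij}))\le D_0+(k-1)d_0.
\]
The claim for \(k-1\) therefore applies with the cutoff \(C^{-1}\eta\eta_i\chi_{ij}\). Summing over \(i\) and \(j\) gives \(\int\eta\,T:Q\ge-C\ell^{2k+1}\fm(2B)\). This proves \eqref{eq:claim} for large \(\ell\).

To finish, take a partition of unity \((\chi_j)\) on \(\overline B_1\) subordinate to balls \(B(x_j,\tau)\), with \(x_j\in\overline B_1\), \(|\nabla\chi_j|\le C/\tau\), and bounded overlap of the doubled balls. With \(Q_j=P(x_j)+\tau I\),
\[
\int T:P=\sum_j\int\chi_j\,T:Q_j+O(\tau A).
\]
We have \(\cD(Q_j)\le\log(C/\tau)\le D_0+kd_0\) for an integer \(k\le C\ell^{1/3}\). Since \(\delta^{N(k+1)}\ge\exp(-C\ell^{5/6})\), also \(\Theta(x_j,2\tau)\le\tau^{-2}A^{-\kappa}\le\delta^{N(k+1)}\). The claim and \eqref{eq:m} yield
\[
\int T:P\ge-C\ell^{2k+2}\delta A-C\tau A\ge-C\tau A,
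\]
because \(\ell^{2k+2}\le\exp(C\ell^{1/3}\log\ell)\). As \(\tau=\omega(A)\), the proof is complete.
\end{proof}

\section{Isolated singularities and energy growth}
\subsection*{The equation on the cylinder}
This subsection uses only \(1<p<p_S(n)\). It also applies to sign-changing scalar solutions, with \(F(u)=|u|^{p+1}/(p+1)\) and \(n\ge2\). Let \(\Sp\) be the unit sphere of \(\R^n\), and put \(w(t,\theta)=r^\alpha U(r\theta)\) with \(t=-\log r\). Then
\begin{equation}\label{eq:cyl}
w_{tt}+aw_t+\Delta_\Sp w-bw+\nabla F(w)=0.
\end{equation}
Define
\[
J(\phi)=\int_\Sp\Bigl(\frac12|\nabla\phi|^2+\frac b2|\phi|^2-F(\phi)\Bigr),\qquad
E(t)=J(w(t))-\frac12\int_\Sp|w_t|^2,
\]
and \(y(t)=\int_\Sp|w|^2\). Multiplying \eqref{eq:cyl} by \(w_t\) and by \(w\) gives
\begin{equation}\label{eq:ids}
E'=a\int_\Sp|w_t|^2,\qquad
(p-1)\int_\Sp F(w)=2E+2\int_\Sp|w_t|^2-\frac12(y''+ay').
\end{equation}
We call a solution \(\phi\) independent of \(t\) an \emph{equilibrium}. It satisfies \(J(\phi)=\frac{p-1}2\int_\Sp F(\phi)\ge0\). The next lemma is a standard energy estimate, in the spirit of \cite{GK}.

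\begin{lemma}\label{lem:cyl}
Let \(w\) solve \eqref{eq:cyl} for \(0\le t\le h\le1\), with \(|E|\le A\). Then
\[
\int_{h/4}^{3h/4}\!\!\int_\Sp\bigl(|w_t|^2+|\nabla_\Sp w|^2+|w|^{p+1}\bigr)\le C\bigl(A+h^{-1/\nu}\bigr).
\]
If \(w(0)=0\), the integral may start at \(t=0\). If \(w\) is a solution with \(E\) bounded near \(+\infty\), then for every sequence \(t_j\to\infty\) a subsequence of \(w(t_j+\cdot)\) converges in \(C^1_{\rm loc}\) to an equilibrium \(\phi\) with \(J(\phi)=E(\infty)\). The same holds at \(-\infty\).
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:ids} gives \(\iint|w_t|^2\le2A/a\). Multiply the second by a cutoff \(\zeta(t)\) with \(|\zeta'|+|\zeta''|\le Ch^{-2}\zeta^{2/(p+1)}\). Integration by parts and Young's inequality bound \(\iint\zeta|w|^{p+1}\). If \(w(0)=0\), then \(y(0)=y'(0)=0\), and \(\zeta\) need not vanish at \(0\). The definition of \(E\) then bounds the angular gradient. The last assertions follow from subcritical regularity and the integrability of \(E'\).
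\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
We show that \(E\le E_*\) on \((0,\infty)\), for a large constant \(E_*=E_*(n,p,F)\). Suppose that \(E(t_0)>E_*\), and define \(t_{j+1}=t_j+(\log E(t_j))^{-2}\). If \(E(t_{j+1})>2E(t_j)\) for all \(j\), then \(t_j\) converges while \(E(t_j)\to\infty\), which is impossible. After a rescaling of \(U\), we may therefore assume that
\[
A\le E\le2A\quad\text{on }[0,h],\qquad A>E_*,\quad h=(\log A)^{-2}.
\]
By Lemma~\ref{lem:cyl}, the integral of \(e_U\) over the shell \(\Sigma=\{h/4<t<3h/4\}\) is at most \(CA\).

Take a cutoff \(0\le\zeta(t)\le1\) supported in \([h/3,2h/3]\), with \(\int\zeta\ge ch\) and \(|\zeta'|\le C/h\). Put \(P=\zeta r^a\,\theta\otimes\theta\). Since
\[
r^{2\alpha+2}\,T:\theta\otimes\theta=\frac12|w_t+\alpha w|^2-\frac12|\nabla_\Sp w|^2+F(w),
\]
H\"older's inequality gives
\[
\int T:P=\int\zeta\Bigl(-E+\int_\Sp\Bigl(\alpha\,w\cdot w_t+\frac{\alpha^2+b}2|w|^2\Bigr)\Bigr)dt\le-chA+CA^{1-\nu}.
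\]
On the other hand, a partition of unity splits \(P\) into at most \(Ch^{-n}\) positive semidefinite fields. Each has Lipschitz constant at most \(C/h\) and is supported in a ball of radius \(ch\) whose fourfold enlargement lies in \(\Sigma\). Proposition~\ref{prop:stress} gives
\[
\int T:P\ge-Ch^{-n}A\,\omega(\sqrt A).
\]
The function \(\omega(\sqrt A)\) decays faster than every power of \(1/\log A\). The two bounds are therefore incompatible if \(E_*\) is large.

Thus \(E\) increases to a limit \(E(\infty)\le E_*\). By Lemma~\ref{lem:cyl}, all limits of translates of \(w\) are equilibria \(\phi\) with \(J(\phi)=E(\infty)\). Subcritical regularity gives \(|\phi|\le C\). This proves the upper bound in \eqref{eq:two-sided} and the convergence statement.

Note that \(b>0\), since \(p>n/(n-2)\). If \(E(\infty)>0\), each limit \(\phi\) is nonzero, and \(s=\xi\cdot\phi\) satisfies \(0\le-\Delta_\Sp s+bs\le Cs^p\). At a maximum point this gives \(\max s\ge c\). Harnack's inequality then gives \(\min s\ge c\), which is the lower bound in \eqref{eq:two-sided}.

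If \(E(\infty)=0\), then \(s=\xi\cdot w\) tends to zero uniformly. For every \(\epsilon>0\) and all large \(t\),
\[
-s_{tt}-as_t-\Delta_\Sp s+(b-\epsilon)s\le0.
\]
For \(0<\gamma<\alpha\) we have \(b+a\gamma-\gamma^2>0\), so \(\exp(-\gamma t)\) is a supersolution if \(\epsilon\) is small. The maximum principle yields \(|U|\le C|x|^{\gamma-\alpha}\) near \(0\), with \(C\) depending on \(U\) and \(\gamma\). Hence \(U\) solves \eqref{eq:general} across the origin in distributions, with right-hand side in \(L^l_{\rm loc}\) for every finite \(l\). Elliptic regularity removes the singularity.
\end{proof}

\subsection*{An almost monotone energy ratio}
\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let \(U\not\equiv0\). Take a smooth nonincreasing function \(\varphi\), equal to one on \([0,1/2]\) and to zero on \([1,\infty)\). Put \(\psi(s)=-s\varphi'(s)\) and
\[
G(R)=\int\varphi(|x|/R)\,\tilde e,\qquad\text{so that}\qquad RG'(R)=\int\psi(|x|/R)\,\tilde e.
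\]
Identity \eqref{eq:div} with \(X=\varphi(|x|/R)x\) reads \(\int\varphi\tr T=\int\psi\,T:\theta\otimes\theta\). By \eqref{eq:trace},
\[
RG'-G=\int\psi(|x|/R)\,T:(I-\theta\otimes\theta)+O\Bigl(\frac1R\int_{B_R}|U||\nabla U|\Bigr).
\]
Apply Proposition~\ref{prop:stress} and \eqref{eq:lower-order} with \(A=\int_{B_{2R}}e_U\le CG(4R)\). For large \(R\), we have \(A\ge c_U>0\). Thus \(g(R)=G(R)/R\) satisfies
\[
g'(R)\ge-\frac{\epsilon(R)}R\,g(4R),\qquad
\epsilon(R)=C\bigl(\omega(c_UR^a)+(c_UR^a)^{-\nu}\bigr).
\]
Choose \(R_0\) so large that \(g(R_0)>0\) and \(\int_{R_0}^\infty\epsilon(R)\,dR/R\le1/2\). Given \(R\ge4R_0\), let \(\rho\) maximize \(g\) on \([R_0,R]\). If \(\rho\ge R/4\), the monotonicity of \(G\) gives \(g(R)\ge g(\rho)/4\). Otherwise, integration over \([\rho,R/4]\) gives \(g(R/4)\ge g(\rho)/2\), and so \(g(R)\ge g(\rho)/8\). In both cases \(G(R)\ge Rg(R_0)/8\).

Finally, testing \eqref{eq:general} with \(U\) times a squared cutoff gives \(G(R)\le C\int_{B_{2R}}|U|^{p+1}+CR^{-a}\). This contradicts the growth assumption.
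\end{proof}

\section{Homogeneous solutions with large amplitude}
We prove Theorem~\ref{thm:sharp} by constructing equilibria. The symmetry class, the truncation and the use of a spectral gap are adapted from Bian and Yang \cite{BY}; see also \cite{dPF}. The additional point is that all estimates are uniform as the period on the sphere tends to zero. Constants in this section depend only on \(n\) and \(p\).

\subsection*{The truncated problem}
Write points of \(\Sp\) as \(x=(z,y)\in\mathbb C\times\R^{n-2}\). Put \(\rho=|y|\), \(L=-\Delta_\Sp+b\), and \(\|\phi\|^2=\int_\Sp(|\nabla\phi|^2+b\phi^2)\). Computing the Euclidean Laplacian of \(|y|^{-\gamma}\) gives
\begin{equation}\label{eq:rho}
-\Delta_\Sp\rho^{-\gamma}+\gamma(n-2-\gamma)\rho^{-\gamma}=\gamma(n-4-\gamma)\rho^{-\gamma-2}.
\end{equation}
In particular \(L\rho^{-\alpha}=\kappa\rho^{-\alpha-2}\), where \(\kappa=\alpha(n-4-\alpha)\). This constant is positive precisely because \(p>p_{**}(n)\). The circle \(\{\rho=0\}\) has zero capacity, so this positive solution yields the Hardy inequality
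\begin{equation}\label{eq:hardy}
\kappa\int_\Sp\rho^{-2}\phi^2\le\|\phi\|^2\qquad(\phi\in H^1(\Sp)).
\end{equation}

For \(0<\delta\le1\), let
\[
h(x,s)=s_+\min\{\delta s_+^{p-1},\tfrac\kappa2\rho^{-2}\},\qquad H(x,s)=\int_0^sh(x,s')\,ds'.
\]
Consider the pairs \(U=(u,v)\in H^1(\Sp)^2\) that are radial in \(y\) and whose components are interchanged by the rotation \(z\mapsto e^{i\pi/k}z\). On this space define
\[
I(U)=\frac12\|U\|^2-\frac1{p+1}\int_\Sp(u_+^{q+1}-v_+^{q+1})^2-\int_\Sp\bigl(H(x,u)+H(x,v)\bigr).
\]
Since \(H\le sh/2\), inequality \eqref{eq:hardy} gives
\[
I(U)\ge\tfrac14\|U\|^2-C\|U\|^{p+1},\qquad
I(U)-\frac{I'(U)U}{p+1}\ge\frac\nu2\|U\|^2.
\]
The embedding of \(H^1(\Sp)\) in \(L^{p+1}\) is compact, so the Palais--Smale condition holds.

Place bumps of height \(k^\alpha\) and radius \(1/k\) at the points \((e^{i\pi j/k},0)\), alternately in the two components. For the resulting pair \(U_0\), both \(\|U_0\|^2\) and \(\int|U_0|^{p+1}\) are comparable to \(k^{a+2}\). Hence \(\max_{s\ge0}I(sU_0)\le Ck^{a+2}\). The mountain pass theorem and symmetric criticality give \(U\ne0\) with \(\|U\|^2\le Ck^{a+2}\) and
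\begin{equation}\label{eq:pen}
Lu=u^q(u^{q+1}-v^{q+1})+h(x,u),\qquad Lv=v^q(v^{q+1}-u^{q+1})+h(x,v).
\end{equation}
Testing with the negative parts shows that \(u,v\ge0\). Elliptic regularity gives \(u,v\in C^2\).

\subsection*{Removal of the truncation}
Put \(W=u+v\), \(D=u-v\) and \(\Gamma=1+k\rho\). The ball \(B(x,1/k)\subset\Sp\) has at least \(ck\Gamma(x)^3\) disjoint images under the symmetry group. Indeed, it has at least \(ck\Gamma^{n-3}\) if \(\rho\le1/2\), and at least \(ck^{n-3}\ge ck^4\) otherwise. Using \eqref{eq:hardy}, and \(\rho\le\Gamma(x)/k\) on this ball, we get
\[
\int_{B(x,1/k)}\bigl(|\nabla U|^2+k^2|U|^2\bigr)\le Ck^{a+1}\Gamma(x)^{-1}.
\]
After dilation by \(k\), the squared \(H^1\) norm of \(k^{-\alpha}U\) on the unit ball is at most \(C/\Gamma(x)\). Subcritical regularity gives
\begin{equation}\label{eq:W}
W\le Ck^\alpha\Gamma^{-1/2}.
\end{equation}

Subtracting the equations in \eqref{eq:pen} gives \(LD=VD\) with \(0\le V\le CW^{p-1}\). By \eqref{eq:W}, there is \(R_0\ge1\) such that \(V\le k^2/2\) where \(k\rho\ge R_0\). Let a bar denote the average over rotations of \(z\). Since \(D\) changes sign under rotation by \(\pi/k\), and \(|z|\le1\),
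\begin{equation}\label{eq:gap}
\overline{|\nabla D|^2}\ge k^2\,\overline{D^2}.
\end{equation}
Thus \(K=\overline{D^2}\) satisfies \(\Delta_\Sp K\ge k^2K\) where \(k\rho\ge R_0\). For \(\gamma=2\alpha+4\), identity \eqref{eq:rho} shows that \(\Delta_\Sp\rho^{-\gamma}\le k^2\rho^{-\gamma}\) there, after increasing \(R_0\). The maximum principle and \eqref{eq:W} give \(K\le Ck^{2\alpha}\Gamma^{-2\alpha-4}\) on \(\Sp\).

The function \(D^2\) is invariant under rotation by \(\pi/k\), so \(\int_{B(x,1/k)}D^2\le\int_{B(x,5/k)}K\). The local estimate for \(LD=VD\) now yields \(|D|\le Ck^\alpha\Gamma^{-\alpha-2}\). Adding the equations in \eqref{eq:pen}, we find
\[
LW\le\frac\kappa2\rho^{-2}W+CW^{p-1}|D|\le\frac\kappa2\rho^{-2}W+C_1\rho^{-\alpha-2}.
\]
The function \(Y=W-(2C_1/\kappa)\rho^{-\alpha}\) is negative near the circle \(\{\rho=0\}\), and \(LY\le\frac\kappa2\rho^{-2}Y\) off the circle. Testing with \(Y_+\) and using \eqref{eq:hardy} gives \(Y\le0\).

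Hence \(W^{p-1}\le C\rho^{-2}\), uniformly in \(k\) and \(\delta\). There is therefore \(\delta_0=\delta_0(n,p)\in(0,1]\) such that \(h(x,u)=\delta u^p\) and \(h(x,v)=\delta v^p\) whenever \(\delta<\delta_0\). The pair
\[
\phi_k=\bigl((1+\delta)/\mu\bigr)^{1/(p-1)}(u,v)
\]
is then an equilibrium for \eqref{eq:system} with \(\beta=-\mu/(1+\delta)\). This covers the stated interval with \(\eta=\delta_0/(1+\delta_0)\).

Finally \(D\not\equiv0\), since otherwise \eqref{eq:pen} and \eqref{eq:hardy} would give \(\|u\|^2\le\frac12\|u\|^2\). By \eqref{eq:gap}, \(k^2\int D^2\le\int VD^2\). Thus \(\max W\ge ck^\alpha\), and Theorem~\ref{thm:sharp} follows. \qed

\begin{remark}[The remaining cases]
For \(n\ge7\), the endpoint \(p=p_{**}(n)\) is not decided here. Above that exponent, Theorem~\ref{thm:sharp} excludes a constant independent of the solution. We do not know whether a single nonnegative solution can violate \eqref{eq:GS}.
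\end{remark}

\section{Sign-changing solutions}
In this section \(n\ge2\), \(1<p<p_S(n)\) and \(F(u)=|u|^{p+1}/(p+1)\). All functions on \(\Sp\) are taken \emph{symmetric}: they depend only on the angle \(\theta\) from a fixed pole \(o\), and are odd across the equator. Let \(\phi_A\) solve
\[
\phi''+(n-2)\cot\theta\,\phi'-b\phi+|\phi|^{p-1}\phi=0\quad\text{on }(0,\pi/2],\qquad\phi(0)=A,\quad\phi'(0)=0.
\]
The symmetric equilibria are the functions \(\phi_A\) with \(\phi_A(\pi/2)=0\). In particular, a nonzero equilibrium does not vanish at \(o\).

\subsection*{Counting the equilibria}
\begin{lemma}\label{lem:ode}
There is \(A_0>0\) such that the values \(A\ge A_0\) with \(\phi_A(\pi/2)=0\) form a sequence \(A_1<A_2<\cdots\) tending to infinity, and \(\phi_{A_j}\) has at least \(j\) nodal intervals in \((0,\pi/2)\).
\end{lemma}
\begin{proof}
We show that, for large \(A\),
\begin{equation}\label{eq:cross}
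\phi_A(\pi/2)=0\quad\Longrightarrow\quad\phi_A'(\pi/2)\,\partial_A\phi_A(\pi/2)>0.
\end{equation}
Put \(\kappa=(n-2)(p-1)/(p+3)\in[0,1)\), and
\[
f=\sin^{n-2}\theta,\qquad g=\sin^{-\alpha\kappa}\theta,\qquad z=\int_0^\theta\sin^{-\kappa},\qquad\phi_A=g\,y(z).
\]
Since \(fg^2z'=1\) and \((z')^2=g^{p-1}\), the equation becomes
\[
y''+|y|^{p-1}y=Q(z)y,\qquad Q=g^{-p}\bigl(bg-(fg')'/f\bigr).
\]
The function \(z^2Q\) is smooth in \(\theta\in[0,\pi/2]\). Hence \(|Q|+z|Q'|\le Cz^{-2}\).

Let \(\Lambda=A^{-(1-\kappa)/\alpha}\) and \(\rho_A=z(\pi/2)/\Lambda\). On \((0,\rho_A]\) define
\[
Y(\rho)=\Lambda^\alpha y(\Lambda\rho),\qquad
Z(\rho)=\frac{\alpha A}{1-\kappa}\Lambda^\alpha(\partial_Ay)(\Lambda\rho),\qquad Q_A(\rho)=\Lambda^2Q(\Lambda\rho).
\]
Then \(|Q_A|+\rho|Q_A'|\le C\rho^{-2}\), and
\[
Y''+|Y|^{p-1}Y=Q_AY,\qquad Z''+p|Y|^{p-1}Z=Q_AZ.
\]
Let \(\Phi(s)\) be the radial solution of \(-\Delta\Phi=|\Phi|^{p-1}\Phi\) in \(\R^{n-1}\) with \(\Phi(0)=1\). As \(A\to\infty\), continuous dependence shows that \(A^{-1}\phi_A\) and \(\partial_A\phi_A\), evaluated at \(A^{-1/\alpha}s\), converge to \(\Phi\) and \(\Phi+s\Phi'/\alpha\). Consequently, in \(C^2_{\rm loc}(0,\infty)\),
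\[
Y\to Y_\infty=s^{\alpha\kappa}\Phi(s),\qquad Z\to Z_\infty=\rho Y_\infty'+\alpha Y_\infty,
\qquad\text{where }\rho=\frac{s^{1-\kappa}}{1-\kappa}.
\]

For both \(Y\) and \(Y_\infty\), the energy \(H=\frac12Y'^2+\frac1{p+1}|Y|^{p+1}\) satisfies \(|(H^\nu)'|\le C\rho^{-2}\). For \(Y_\infty\) it therefore has a limit \(H_0\). If \(H_0=0\), then \(H^\nu\le C/\rho\), which gives \(|\Phi|+s|\Phi'|\le Cs^{-\alpha}\). The Pohozaev identity in \(\R^{n-1}\) would then give
\[
\Bigl(\frac{n-1}{p+1}-\frac{n-3}2\Bigr)\int_{B_s}|\Phi|^{p+1}=O(s^{-a-1}),
\]
which is impossible because the coefficient is positive. Thus \(H_0>0\). Near infinity \(Y_\infty\) is locally close to a nonzero periodic solution of \(Y''+|Y|^{p-1}Y=0\), so it has infinitely many zeros. Moreover, if we take first \(\rho_0\) and then \(A\) large, the energy of \(Y\) lies in \([H_0/2,2H_0]\) on \([\rho_0,\rho_A]\).

Set \(h=Y'Z'-Y''Z\) and \(\Psi=(\alpha+1)Y'Z-\alpha YZ'\). Using \(\alpha p=\alpha+2\), we compute
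\[
h'=-Q_A'YZ,\qquad\Psi'=h+2Q_AYZ,\qquad
\alpha Yh+Y'\Psi=\bigl(2(\alpha+1)H-\alpha Q_AY^2\bigr)Z.
\]
The last identity gives \(|YZ|\le C(|h|+|\Psi|)\) on \([\rho_0,\rho_A]\), with \(C\) independent of large \(\rho_0\). For the pair \((Y_\infty,Z_\infty)\) one has
\[
\Psi/\rho=h=(\alpha+1)Y_\infty'^2-\alpha Y_\infty Y_\infty''\longrightarrow h_0:=2(\alpha+1)H_0.
\]
We may therefore assume that \(h(\rho_0)\) and \(\Psi(\rho_0)/\rho_0\) are within \(h_0/4\) of \(h_0\). As long as \(|h|+|\Psi|/\rho\le4h_0\), we have \(|h'|\le C\rho^{-2}\) and \(|\Psi'-h|\le C\rho^{-1}\). For large \(\rho_0\) these imply \(|h-h_0|\le h_0/3\) and \(|\Psi/\rho-h_0|\le h_0/2\). The bounds thus persist up to \(\rho_A\), and \(\Psi(\rho_A)>0\). If \(Y(\rho_A)=0\), this is \eqref{eq:cross}.

All zeros of \(\phi_A\) are simple. By \eqref{eq:cross}, the large values of \(A\) with \(\phi_A(\pi/2)=0\) are isolated, and at each of them one zero enters \((0,\pi/2)\). The number of zeros is locally constant elsewhere. It tends to infinity because \(Y_\infty\) has infinitely many zeros. The lemma follows.
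\end{proof}

By subcritical regularity, \(J(\phi_{A_j})\to\infty\). Choose \(\gamma_0>0\) larger than the energy of every equilibrium with \(|\phi(o)|<A_0\), and different from all \(J(\phi_{A_j})\). Let \(c_1<c_2<\cdots\) be the energies above \(\gamma_0\) of symmetric equilibria, and choose \(\gamma_j\in(c_j,c_{j+1})\).

\begin{lemma}\label{lem:levels}
For every \(j\ge1\) the following hold.
\begin{enumerate}
\item There is a \(j\)-dimensional space \(V_j\) of smooth symmetric functions with \(\sup_{V_j}J<\gamma_j\).
\item There is \(T_j\ge1\) such that every symmetric solution of \eqref{eq:cyl} on \([-T_j,T_j]\times\Sp\) with \(\gamma_{j-1}\le E\le\gamma_j\) satisfies \(w(0,o)\ne0\).
\end{enumerate}
\end{lemma}
\begin{proof}
At least \(j\) of the functions \(\phi_{A_i}\) have energy at most \(c_j\). One of them, say \(\phi\), has at least \(j\) nodal intervals. Let \(\phi^1,\dots,\phi^j\) be its restrictions to \(j\) of these, extended symmetrically. Testing the equation with \(\phi^i\) gives
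\[
J\Bigl(\sum s_i\phi^i\Bigr)=\sum\Bigl(\frac{s_i^2}2-\frac{|s_i|^{p+1}}{p+1}\Bigr)\int_\Sp|\phi^i|^{p+1}\le J(\phi)\le c_j.
\]
Approximation by smooth functions proves (1).

If (2) failed, Lemma~\ref{lem:cyl} and subcritical regularity would give a solution on \(\R\times\Sp\) with \(\gamma_{j-1}\le E\le\gamma_j\) and \(w(0,o)=0\). Both \(E(\pm\infty)\) are energies of equilibria, so both equal \(c_j\). By \eqref{eq:ids}, \(w\) is then a nonzero equilibrium vanishing at \(o\), which is impossible.
\end{proof}

\subsection*{The construction}
\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let \(\mathcal K\) be the set of symmetric solutions on \([0,\infty)\times\Sp\) with
\begin{equation}\label{eq:normal}
w(0)=0,\qquad\|w_t(0)\|_{L^2(\Sp)}=1,
\end{equation}
and \(E\le\gamma_0\). Since \(E\ge E(0)=-1/2\), Lemma~\ref{lem:cyl} and subcritical regularity show that \(\mathcal K\) is compact in \(C^1_{\rm loc}([0,\infty)\times\Sp)\). It does not contain \(0\). Hence there are finitely many points \(P_1,\dots,P_K\) such that no element of \(\mathcal K\) vanishes at all of them.

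Choose \(s_{K+1}>0\) beyond the \(t\)-coordinates of these points. For \(j\ge K+2\), put \(t_j=s_{j-1}+T_j\) and \(s_j=s_{j-1}+2T_j\). For \(N\ge K+2\), we seek a symmetric solution on \([0,s_N]\times\Sp\) satisfying \eqref{eq:normal}, \(w(s_N)\in V_N\), and the \(N-1\) linear conditions
\begin{equation}\label{eq:conditions}
w(P_i)=0\quad(1\le i\le K),\qquad w(t_j,o)=0\quad(K+2\le j\le N).
\end{equation}

We first bound all solutions with \(w(0)=0\), \(\|w_t(0)\|_2\le1\) and \(w(s_N)\in V_N\). They satisfy
\[
-\tfrac12\le E(t)\le E(s_N)=J(w(s_N))-\tfrac12\|w_t(s_N)\|_2^2<\gamma_N.
\]
Since \(J\to-\infty\) at infinity in \(V_N\), this bounds \(w(s_N)\) in \(V_N\) and \(w_t(s_N)\) in \(L^2\). Integrating \eqref{eq:ids} over \([0,s_N]\) bounds \(w\) in \(L^{p+1}\). Subcritical regularity gives \(\|w\|_{C^1}<R_N\) for some constant \(R_N\).

Let \(\mathcal X_0\) be the space of symmetric \(C^1\) functions on \([0,s_N]\times\Sp\) that vanish at both ends. Identify \((w_0,\phi)\in\mathcal X_0\oplus V_N\) with \(w=w_0+t\phi/s_N\). Inverting the Dirichlet Laplacian of the cylinder, we write \eqref{eq:cyl} as \(w_0=\mathcal G(w)\), with \(\mathcal G\) odd, continuous and compact. Regard the left-hand sides of \eqref{eq:conditions} as a linear map \(\Pi\) into a hyperplane of \(V_N\). Then
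\[
w\longmapsto\bigl(w_0-\mathcal G(w),\,\Pi w\bigr)
\]
is an odd compact perturbation of the identity with values in a proper closed subspace. By the Borsuk--Ulam theorem, it has a zero on the boundary of the bounded symmetric open set
\[
\{w:\ \|w\|_{C^1}<R_N,\ \|w_t(0)\|_2<1\}.
\]
The a priori bound forces \(\|w_t(0)\|_2=1\) at this zero. We have found the desired solution \(w_N\).

Its energy satisfies \(E(s_N)\le\gamma_N\). Suppose that \(E(s_j)\le\gamma_j\) for some \(j\ge K+2\). Since \(w_N(t_j,o)=0\), Lemma~\ref{lem:levels}(2) and the monotonicity of \(E\) give \(E(s_{j-1})<\gamma_{j-1}\). By downward induction,
\[
-\tfrac12\le E\le\gamma_j\quad\text{on }[0,s_j],\qquad K+1\le j\le N.
\]
These bounds do not depend on \(N\). By Lemma~\ref{lem:cyl} and subcritical regularity, a subsequence of \(w_N\) converges in \(C^1_{\rm loc}([0,\infty)\times\Sp)\) to a classical solution \(w\). It satisfies \eqref{eq:normal}, vanishes at every \(P_i\), and has \(w(t_j,o)=0\) for all \(j\ge K+2\).

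If \(E(\infty)\le\gamma_0\), then \(w\in\mathcal K\), contrary to the choice of the points \(P_i\). If \(\gamma_0<E(\infty)<\infty\), a subsequence of \(w(t_j+\cdot)\) converges to a nonzero equilibrium vanishing at \(o\), which is also impossible. Therefore \(E(t)\to\infty\).

Put \(u(x)=|x|^{-\alpha}w(-\log|x|,x/|x|)\). If \(r^\alpha\sup_{r<|x|<2r}|u|\) were bounded along a sequence \(r\to0\), interior gradient estimates would bound \(E\) along a sequence \(t\to\infty\). This contradiction completes the proof.
\end{proof}

\begin{remark}[Radial solutions]
For a radial solution, \(E\) is bounded above by the maximum of \(J\) on constant functions, so Lemma~\ref{lem:cyl} gives \eqref{eq:GS} without any sign condition. The failure in Theorem~\ref{thm:wild} is thus a nonradial phenomenon.
\end{remark}

\end{document}
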